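# The Finite Axiomatizability Problem for Bundled Modalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bundled modality packs a compound modal expression into one primitive operator. The logics of such operators have mostly been axiomatized one at a time, and Ding and Yang recently asked for uniform ways of generating the axioms. We show that no method can cover all bundles. Deciding whether the logic of a bundle is finitely axiomatizable is $\Sigma^0_3$-complete, already for positive bundles over a single accessibility relation. The same holds if arbitrary admissible schematic rules are allowed. Moreover, no algorithm finds a finite axiomatization even when one is promised to exist, and checking a proposed axiomatization is $\Pi^0_2$-complete. As a case study, we show that "everybody knows" is not finitely axiomatizable over $S5$- or $KD45$-models with three or more agents, in contrast to "someone knows" over $S5$-models.

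## 1 Introduction

Many philosophical notions are expressed by a modal formula with one argument place. Non-contingency is $\Box p\vee\Box\neg p$, false belief is $\Box p\wedge\neg p$, and "someone knows" is $\bigvee_{a\in A}\Box_a p$. Taking such a formula as the only modal primitive gives a *bundled modality*. The first question about a bundle is usually how to axiomatize its logic. This has been answered in many individual cases, for example in [5, 7, 9, 12].

Ding and Yang [6] began a general theory. They isolate the class of *PN-independent* bundles, which contains all positive bundles and, up to duality, most bundles in the literature. They give a common canonical model construction for this class and derive several finite axiomatizations from it. The axioms and the representation arguments still have to be found by hand. They therefore ask for more uniform ways of generating axiomatizations, for instance through Sahlqvist-style theorems combined with automatic representation results.

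There are reasons to hope for a general solution. Every fragment of classical propositional logic with finitely many connectives has a finite calculus [14]. Also, the logic of a bundle over all frames is always decidable, because it translates into basic polyadic modal logic.

We show that there is no general solution, even for positive bundles, and we determine the exact degree of the problem. To say that a decidable logic is finitely axiomatizable is to say that *there are* finitely many valid axioms from which *every* valid formula *has* a proof. We prove that none of these three quantifiers can be removed. The negative instances of our reduction have no finite calculus of schematic rules at all, not even one whose rules are merely admissible.

The closest earlier results concern other kinds of input. McKenzie [13] proved that the finite basis problem for finite algebras is undecidable. Kuznetsov's theorem makes every nontrivial property undecidable for modal logics given by recursive lists of axioms, and many properties remain undecidable for finite lists [3, Ch. 17]. Here the input is the definition of a connective, and the underlying logic is always $\mathbf K$. Fragments given by definable connectives are surveyed in [1], with an emphasis on expressivity and complexity.

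Our proof uses three known ideas:

- Colouring arguments for non-finite axiomatizability go back to Hughes [8] and were generalized by Kikot [10].
- Recovering a hidden modality in the presence of a suitable witness is the idea behind the almost-definability schemas of [7].
- Simulating register machines by modal formulas is a standard technique [3].

We combine them into a single operator whose logic can be described exactly.

Section 2 fixes the setting and states the main theorem. Section 3 builds a bundle from a system of modal inequalities and axiomatizes it. Section 4 encodes register machines by such systems and proves the theorem. Section 5 treats "everybody knows", and Section 6 lists open questions.

## 2 Language and Semantics

We work in the framework of [6]. The language $\mathcal L_\bigcirc$ is given by
$$\phi::=p\mid\top\mid\neg\phi\mid(\phi\wedge\phi)\mid\bigcirc\phi .$$

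**Definition 2.1 (Bundles).** A *bundle* is a modal formula $\tau(p)$ with at most one letter $p$. It is *positive* if $p$ occurs only positively. In a Kripke model, $\bigcirc\phi$ is true at $w$ iff $\tau$ is true at $w$ when $p$ is interpreted as the truth set $|\phi|$.

We write $\mathrm{Log}_{\mathcal C}(\tau)$ for the set of $\mathcal L_\bigcirc$-formulas valid on a class $\mathcal C$ of frames, and $\mathrm{Log}(\tau)$ when $\mathcal C$ is the class of all frames.

As in [6], modalities may have any arity. We need only unary and nullary ones. A nullary modality is a *constant*, which a frame interprets as a set of worlds. Positive bundles are PN-independent [6, §4]. For a formula $\xi(p)$ and a set $X$ of worlds, $\xi(X)$ is the truth set of $\xi$ when $p$ is interpreted as $X$. A formula is *closed* if it contains no letters.

Let $\mathbf{CONV}\oplus\Sigma$ be the least set of formulas that contains $\Sigma$, the tautologies and
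$$\bigcirc(p\wedge q)\wedge\bigcirc(p\vee q')\to\bigcirc p,$$
and is closed under modus ponens, substitution and the rule $\phi\leftrightarrow\psi\,/\,\bigcirc\phi\leftrightarrow\bigcirc\psi$. The logic of a positive bundle is *finitely axiomatizable* if it has this form with $\Sigma$ finite. For bundles in general, omit the displayed axiom. We also use a more generous notion.

**Definition 2.2 (Finite Calculi).** A *finite calculus* is a finite set of rules $\phi_1,\dots,\phi_n/\psi$ with $n\ge0$, each applicable in all its substitution instances. It is a calculus *for* $\mathbf L$ if it derives exactly the formulas of $\mathbf L$. Its *width* is the largest number of subformulas of the form $\bigcirc\chi$ in one rule.

The rules need not preserve truth in a model or validity on a frame. Every finitely axiomatizable logic has a finite calculus.

Let $\Omega_e\subseteq\mathbb N$ be the computably enumerable set with index $e$.

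**Theorem 2.3 (Main Theorem).** *From $e$ one can compute a positive bundle $\tau_e$, whose only modalities are one box and its diamond, together with a number $c$, a finite set $\mathrm{Ax}$ and formulas $H_1,H_2,\dots$ such that:*

*(a) $\mathrm{Log}(\tau_e)=\mathbf{CONV}\oplus(\mathrm{Ax}\cup\{H_m\mid m\geq1\})$.*

*(b) If $\Omega_e$ contains every number $\ge n$, then $\mathrm{Log}(\tau_e)=\mathbf{CONV}\oplus(\mathrm{Ax}\cup\{H_{n+1}\})$.*

*(c) If $\mathrm{Log}(\tau_e)$ has a finite calculus of width $d$, then $\Omega_e$ contains every number $\ge2^{cd}$.*

Thus $\mathrm{Log}(\tau_e)$ is finitely axiomatizable if $\Omega_e$ is cofinite, and it has no finite calculus otherwise.

## 3 Bundles with a Hidden Witness

The bundles of this section involve a monotone operator $P$. At certain worlds, called roots, there is a point $v$ such that $P$ holds of every set containing $v$. The language can only approximate this fact, by saying that $P$ holds of some cell of every finite partition. These approximations will be the formulas $H_m$.

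We also supply a list of inequalities. Any failure of an inequality exposes the relation leading to $v$, and then finitely many axioms describe the situation. So the formulas $H_m$ matter only at roots where all the inequalities hold.

### 3.1 The Construction

For now we use a constant $r$ and unary indices $s,h,b,a_0,a_1,\dots$. A world is *ordinary* if $r$ is false there. Put
$$\Diamond\phi:=\Diamond_s(\neg r\wedge\phi),\qquad\Box\phi:=\neg\Diamond\neg\phi .$$
A formula is *basic* if its only modality is this $\Diamond$. Define closed basic formulas, for $j\geq0$ and $i\geq1$, by
$$\lambda_0=\Box\bot,\qquad\lambda_{j+1}=\Diamond\lambda_j\wedge\Box\lambda_j,\qquad\kappa_i=\Diamond\lambda_0\wedge\Diamond\lambda_i\wedge\bigwedge_{1\le j<i}\neg\Diamond\lambda_j .$$

**Lemma 3.1 (Sorts).** *The $\kappa_i$ are pairwise incompatible. Suppose each vertex of a directed graph is labelled by one of $\kappa_1,\dots,\kappa_K$. Then the graph can be extended, with the same edges between old vertices, so that each of these formulas holds exactly at the vertices it labels.*

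*Proof.* Incompatibility is immediate. Add a path $f_K\to\dots\to f_0$, and add edges to $f_0$ and $f_i$ from each vertex labelled $\kappa_i$. The formula $\lambda_j$ says that all maximal paths have length $j$. So for $j\le K$ it holds at $f_j$ and nowhere else, and the claim follows. ∎

For a given $k\ge2$, write $\nu_0,\dots,\nu_{k-1}$ for $\kappa_1,\dots,\kappa_k$, and put $\nu=\bigvee_i\nu_i$.

**Definition 3.2 (Constraint Systems).** A *constraint system* $\Gamma$ consists of a number $k\ge2$, unary operator symbols $N_0,\dots,N_L$, and *constraints* $\beta_t(p)\le\gamma_t(p)$ for $1\le t\le u$. Each side of a constraint is $\bot$, $\Diamond\pi$ or $N_i\pi$, where $\pi$ is built from $\nu\wedge p$ and closed basic formulas using $\wedge,\vee,\Diamond$. We write $P$ for $N_0$.

Fix $\Gamma$ and put $J=L+u+2$. The *selectors* $\sigma_0,\dots,\sigma_J$ are the formulas $\kappa_{k+1},\dots,\kappa_{k+J+1}$. Put $\sigma=\bigvee_j\sigma_j$ and $\eta=\neg\sigma\wedge\neg\nu$.

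**Definition 3.3 (The Bundle $\tau_\Gamma$).** Let
$$
\begin{aligned}
\langle h\rangle p&=\Diamond_h(\neg r\wedge\eta\wedge p),\\
Pp&=\Diamond_{a_0}\Box_b(\neg r\wedge\nu\wedge p)\vee\langle h\rangle\Diamond(\nu_0\wedge p),\\
N_ip&=\Diamond_{a_i}\Box_b(\neg r\wedge\nu\wedge p)&&(1\le i\le L),\\
G_tp&=\gamma_t(p)\vee(\beta_t(p)\wedge\langle h\rangle p)&&(1\le t\le u).
\end{aligned}
$$
Put $O_0p=O_1p=\Diamond(\neg\sigma\wedge p)$, and let $O_2,\dots,O_J$ list $N_0,\dots,N_L,G_1,\dots,G_u$. Finally, let
$$
\begin{aligned}
\mathsf{Sw}(p)&=\bigvee_{i<j}\big(\Diamond(\sigma_i\wedge p)\wedge\Diamond(\sigma_j\wedge p)\big)\vee\bigvee_j\big(\Diamond(\sigma_j\wedge p)\wedge O_jp\big),\\
\mathsf{root}&=r\wedge\bigwedge_j\Diamond\sigma_j\wedge\langle h\rangle\Diamond\nu_0,\\
\tau_\Gamma(p)&=(\neg\mathsf{root}\wedge\Diamond p)\vee(\mathsf{root}\wedge\mathsf{Sw}(p)).
\end{aligned}
$$
A *root* is a world satisfying $\mathsf{root}$.

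Intuitively, $\mathsf{Sw}$ is a switch: the part of its argument lying in $\sigma$ chooses the operator applied to the rest.

The bundle $\tau_\Gamma$ is positive, and it consults $p$ only at ordinary worlds. Each $O_j$ consults $p$ only outside $\sigma$. Since a root sees every selector, the following hold at roots:
$$
\mathsf{Sw}(\sigma_j\vee(\neg\sigma\wedge p))\leftrightarrow O_jp,\qquad
\mathsf{Sw}(\sigma_i\vee p)\leftrightarrow\Diamond(\neg\sigma_i\wedge p)\quad(i=0,1).\tag{1}
$$

We can now recover $\mathsf{root}$, $\Diamond$ and the $O_j$ inside $\mathcal L_\bigcirc$. Let $\sigma_i^\circ$ be $\sigma_i$ with $\Diamond$ replaced by $\bigcirc$, and put
$$
\begin{aligned}
\varrho&=\bigcirc(\sigma_0^\circ\vee\sigma_1^\circ)\wedge\neg\bigcirc\sigma_0^\circ\wedge\neg\bigcirc\sigma_1^\circ,\\
\blacklozenge p&=(\neg\varrho\wedge\bigcirc p)\vee\big(\varrho\wedge(\bigcirc(\sigma_0^\circ\vee p)\vee\bigcirc(\sigma_1^\circ\vee p))\big).
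\end{aligned}
$$

**Lemma 3.4 (Definability).** *Under the $\tau_\Gamma$-semantics, $\varrho$ is equivalent to $\mathsf{root}$, and $\blacklozenge p$ is equivalent to $\Diamond p$.*

*Proof.* At ordinary worlds $\bigcirc$ acts as $\Diamond$, and $\Diamond$ leads only to ordinary worlds. So $\sigma_i^\circ$ and $\sigma_i$ agree at ordinary worlds, and they are interchangeable under $\bigcirc$.

At a non-root, $\bigcirc$ acts as $\Diamond$ and distributes over disjunction. Hence $\varrho$ is false there and $\blacklozenge p$ is $\Diamond p$. At a root, the second equivalence in (1) shows that $\varrho$ is true. It also shows that $\blacklozenge p$ is $\Diamond(\neg\sigma_0\wedge p)\vee\Diamond(\neg\sigma_1\wedge p)$, which is $\Diamond p$. ∎

**Convention.** When an expression built from $\Diamond$, the $N_i$ and the $G_t$ is used as an $\mathcal L_\bigcirc$-formula, $\Diamond$ abbreviates $\blacklozenge$, and $O_j\phi$ for $j\ge2$ abbreviates $\bigcirc(\sigma_j\vee(\neg\sigma\wedge\phi))$. By Lemma 3.4 and (1), $\Diamond$ then has its intended meaning everywhere, and the $N_i$ and $G_t$ have theirs at roots. When applied to *sets*, these expressions always have the meaning given in Definition 3.3.

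### 3.2 Axioms and Canonical Models

The finite set $\mathrm{Ax}$ consists of

- **(A1)** $\Diamond(p\vee q)\leftrightarrow\Diamond p\vee\Diamond q$ and $\neg\Diamond\varrho$,

together with the formulas $\varrho\to\alpha$, where $\alpha$ is any of the following:

- **(A2)** $\bigwedge_j\Diamond\sigma_j\wedge(\bigcirc p\leftrightarrow\mathsf{Sw}(p))$.
- **(A3)** $N_ip\to N_i((\neg\varrho\wedge\nu\wedge p)\vee q)$.
- **(A4)** $(\gamma_t(p)\to G_tp)\wedge(G_tp\to\gamma_t(p)\vee\beta_t(p))$.
- **(A5)** The implication from $\beta_t(p)\wedge\neg\gamma_t(p)$ to the conjunction of
$$
\begin{gathered}
\neg D(\varrho\vee\neg\eta),\qquad D(q\vee q')\leftrightarrow Dq\vee Dq',\qquad D\Diamond\nu_0,\\
D\Diamond(\nu_0\wedge q)\to Pq,\qquad\bigwedge_{t'}\big(G_{t'}q\leftrightarrow\gamma_{t'}(q)\vee(\beta_{t'}(q)\wedge Dq)\big),
\end{gathered}
$$
where $D\psi$ abbreviates $G_t((\nu\wedge p)\vee(\eta\wedge\psi))$.

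For $m\geq1$, let
$$
H_m=\varrho\to\bigvee_{I\subseteq\{1,\dots,m\}}P\chi_I,\qquad\text{where }\chi_I=\neg\varrho\wedge\nu_0\wedge\bigwedge_{i\in I}p_i\wedge\bigwedge_{i\notin I}\neg p_i .
$$

**Lemma 3.5 (Soundness).** *$\mathrm{Ax}$ and all the $H_m$ belong to $\mathrm{Log}(\tau_\Gamma)$.*

*Proof.* (A1)–(A4) follow from the definitions. For (A5), note that $\beta_t$ and $\gamma_t$ consult their argument only in $\nu$, whereas $\langle h\rangle$ consults it only in $\eta$. So at a root satisfying $\beta_t(p)\wedge\neg\gamma_t(p)$, the operator $D$ coincides with $\langle h\rangle$. The five conjuncts then follow from Definition 3.3.

For $H_m$, a root satisfies $\langle h\rangle\Diamond\nu_0$. The ordinary $\nu_0$-world reached in this way satisfies some $\chi_I$, so $P\chi_I$ holds at the root. ∎

Let $\mathbf L=\mathbf{CONV}\oplus\Sigma$, where $\mathrm{Ax}\subseteq\Sigma\subseteq\mathrm{Log}(\tau_\Gamma)$. Then $\mathbf L\subseteq\mathrm{Log}(\tau_\Gamma)$. By (A1), $\Diamond$ is a normal modality in $\mathbf L$. By (A3), each $N_i$ is monotone in any maximal consistent set (MCS) containing $\varrho$.

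We will use the following *cover property*. Suppose an MCS $\Delta$ contains $\varrho$ and all instances of $H_m$. Then
$$
\vdash\neg\varrho\wedge\nu_0\to\psi_1\vee\dots\vee\psi_m\quad\text{implies}\quad P\psi_i\in\Delta\text{ for some }i.\tag{2}
$$
Indeed, once each $p_i$ is replaced by $\psi_i$, every $\chi_I$ provably implies some $\psi_i$.

Call an MCS *tight* if it contains $\varrho$ and all the formulas $\beta_t(\phi)\to\gamma_t(\phi)$.

**Proposition 3.6 (Completeness).** *If every tight $\mathbf L$-MCS contains all instances of all the $H_m$, then $\mathbf L=\mathrm{Log}(\tau_\Gamma)$.*

*Proof.* We build a Kripke model. Its worlds are the MCSs, an auxiliary world $x_\psi$ for each formula $\psi$, and an auxiliary world $y_\Delta$ for each tight $\Delta$. The constant $r$ holds exactly at the MCSs containing $\varrho$. The valuation is the canonical one on MCSs and is empty elsewhere. With $\Delta,\Theta$ ranging over MCSs, put
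$$
\begin{aligned}
R_s(\Delta)&=\{\Theta\mid\Diamond\psi\in\Delta\text{ for all }\psi\in\Theta\},\\
R_{a_i}(\Delta)&=\{x_\psi\mid N_i\psi\in\Delta\},\\
R_b(x_\psi)&=\{\Theta\mid\neg\varrho\wedge\nu\wedge\psi\in\Theta\}.
\end{aligned}
$$
For $\Delta\ni\varrho$, we define $R_h(\Delta)$ by cases. There are no edges other than those specified.

*Case 1: $\Delta$ is not tight.* Choose $t$ and $\phi_0$ with $\beta_t(\phi_0)\wedge\neg\gamma_t(\phi_0)\in\Delta$. Let $D$ be as in (A5), with $\phi_0$ in place of $p$. Put
$$R_h(\Delta)=\{\Theta\mid D\psi\in\Delta\text{ for all }\psi\in\Theta\}.$$
By (A5), the set $\{\psi\mid D\psi\notin\Delta\}$ is an ideal containing $\varrho\vee\neg\eta$. Hence every member of $R_h(\Delta)$ contains $\neg\varrho\wedge\eta$, and $D\psi\in\Delta$ iff some member of $R_h(\Delta)$ contains $\psi$.

*Case 2: $\Delta$ is tight.* The formula $\neg\varrho\wedge\nu_0$ is satisfiable by Lemma 3.1, so it is consistent. By (2), the set
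$$\{\neg\varrho\wedge\nu_0\}\cup\{\neg\psi\mid P\psi\notin\Delta\}$$
is consistent too. Extend it to an MCS $\Theta_\Delta$. Then $\psi\in\Theta_\Delta$ implies $P\psi\in\Delta$. Put $R_h(\Delta)=\{y_\Delta\}$ and $R_s(y_\Delta)=\{\Theta_\Delta\}$.

Say that a set $X$ of worlds *matches* $\phi$ if the MCSs in $X$ are exactly those containing $\phi$. We claim that in this case $\tau_\Gamma(X)$ matches $\bigcirc\phi$.

By (A1), the $R_s$-successors of an MCS are ordinary MCSs. The usual existence lemma therefore shows that $\pi(X)$ matches $\pi(\phi)$ for every basic $\pi$. If $\varrho\notin\Delta$, then $\Delta$ is not a root, and $\Diamond\phi\leftrightarrow\bigcirc\phi\in\Delta$ by the definition of $\blacklozenge$. This proves the claim for such $\Delta$.

Now let $\varrho\in\Delta$. We check three facts.

*(i) $\Delta$ is a root.* It satisfies $r$, and it sees every selector by (A2). In Case 1 it satisfies $\langle h\rangle\Diamond\nu_0$ because $D\Diamond\nu_0\in\Delta$. In Case 2, the only successor of $y_\Delta$ satisfies $\nu_0$ and so is not a dead end. Hence $y_\Delta$ falsifies $\Diamond\lambda_0$ and satisfies $\eta\wedge\Diamond\nu_0$.

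*(ii) $\Delta\in N_i(X)$ iff $N_i\phi\in\Delta$.* We have $\Delta\in\Diamond_{a_i}\Box_b(\neg r\wedge\nu\wedge X)$ iff there is $\psi$ with $N_i\psi\in\Delta$ and $\vdash\neg\varrho\wedge\nu\wedge\psi\to\phi$. By (A3), this holds iff $N_i\phi\in\Delta$.

For $i=0$, it remains to see that $\Delta\in\langle h\rangle\Diamond(\nu_0\wedge X)$ implies $P\phi\in\Delta$. In Case 1 the hypothesis gives $D\Diamond(\nu_0\wedge\phi)\in\Delta$, and (A5) applies. In Case 2 it gives $\phi\in\Theta_\Delta$, which suffices.

*(iii) $\Delta\in G_t(X)$ iff $G_t\phi\in\Delta$.* Apply (ii) to the pairs $\pi(X),\pi(\phi)$. This gives $\Delta\in\beta_t(X)$ iff $\beta_t(\phi)\in\Delta$, and likewise for $\gamma_t$.

In Case 1, $\Delta\in\langle h\rangle X$ iff $D\phi\in\Delta$, so the last conjunct of (A5) gives (iii). In Case 2, $\beta_t(\phi)\to\gamma_t(\phi)\in\Delta$. Using (A4), both sides of (iii) are then equivalent to $\gamma_t(\phi)\in\Delta$.

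By (i)–(iii) and (A2),
$$\Delta\in\tau_\Gamma(X)\iff\Delta\in\mathsf{Sw}(X)\iff\mathsf{Sw}(\phi)\in\Delta\iff\bigcirc\phi\in\Delta .$$
This proves the claim. By induction, $|\phi|$ matches $\phi$ for every $\phi$. So every $\mathbf L$-consistent formula is satisfiable. ∎

### 3.3 Ruling Out Finite Calculi

For the lower bound we use structures that satisfy all the constraints but lack the hidden witness.

**Definition 3.7 (Solutions).** A *solution* of $\Gamma$ consists of:

- a frame with domain $W$ in which all worlds are ordinary and $R_s$ is the only nonempty relation;
- a set $E\subseteq W$ meeting every $|\sigma_j|$;
- a finite nonempty set $B\subseteq|\nu_0|$;
- monotone predicates $\mathsf N_0,\dots,\mathsf N_L$ of subsets $X\subseteq W$, depending only on $X\cap|\nu|$.

We require that $\mathsf P=\mathsf N_0$ holds of $X$ iff $X$ contains at least two points of $B$. We also require that $\beta_t(X)$ implies $\gamma_t(X)$ for all $t$ and $X$. Here $N_i$ is read as $\mathsf N_i$, and an outermost $\Diamond Y$ is read as $Y\cap E\ne\emptyset$.

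Intuitively, a solution describes an imaginary root whose successors are the points of $E$. If $B$ is large, no single application of a rule can tell it apart from a real root.

**Proposition 3.8.** *If $\mathrm{Log}(\tau_\Gamma)$ has a finite calculus of width $d$, then in every solution $B$ has at most $2^{(2u+1)d}$ points.*

*Proof.* Suppose a solution has $B=\{v_1,\dots,v_m\}$ with $m>2^{(2u+1)d}$. Make its frame into a model $\mathcal M$ by letting $p_i$ hold exactly at $v_i$.

For $X\subseteq W$, let $f(X)$ be the truth value of $\mathsf{Sw}(X)$ under the reading in Definition 3.7, with $G_t(X)$ read as $\gamma_t(X)$. Define a Boolean valuation $\mathrm{val}:\mathcal L_\bigcirc\to\{\top,\bot\}$ by making all letters false and putting
$$\mathrm{val}(\bigcirc\phi)=f(|\phi|_{\mathcal M}).$$

The equivalences (1) hold for $f$, for the same reasons as before. Hence $\mathrm{val}(\varrho)=\top$, and $\mathrm{val}(P\phi)=\top$ iff $\mathsf P(|\phi|_{\mathcal M})$. Each $|\chi_I|_{\mathcal M}$ contains at most one point of $B$, so $\mathrm{val}(H_m)=\bot$. We reach a contradiction by showing that every derivable formula has value $\top$.

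*Step 1. For any $\xi_1,\dots,\xi_d$ there is a model with a root at which each $\bigcirc\xi_i$ has the truth value $\mathrm{val}(\bigcirc\xi_i)$.*

Let $X_i=|\xi_i|_{\mathcal M}$. Consider the sets $X_i$ and $\pi(X_i)$, where $P\pi$ ranges over the sides of constraints. There are at most $(2u+1)d$ such sets, so there are distinct $v,v'\in B$ that none of them separates. Thus for each such set $Y$, if $v\in Y$ then $\mathsf P(Y)$.

Add to $\mathcal M$ a world $w$ satisfying $r$, an ordinary world $y$, and an ordinary world $x_Y$ for each $Y\subseteq|\nu|$. Put
$$
\begin{gathered}
R_s(w)=E,\qquad R_{a_i}(w)=\{x_Y\mid\mathsf N_i(Y)\},\qquad R_b(x_Y)=Y,\\
R_h(w)=\{y\},\qquad R_s(y)=\{v\}.
\end{gathered}
$$
Truth values at old worlds are unchanged. As in (i) above, $y$ satisfies $\eta\wedge\Diamond\nu_0$, so $w$ is a root.

At $w$, the operator $N_i$ acts as $\mathsf N_i$ for $i\geq1$. The operator $P$ holds of $Y$ iff $\mathsf P(Y\cap W)$ or $v\in Y$. By the choice of $v$, this agrees with $\mathsf P$ on all the sets under consideration.

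Hence each $\beta_t(\xi_i)$ and $\gamma_t(\xi_i)$ has the same value at $w$ as in the solution. The former implies the latter, so $G_t\xi_i$ has the value of $\gamma_t(X_i)$. Therefore $\bigcirc\xi_i$ has the value $f(X_i)$ at $w$.

*Step 2. The valid formulas with value $\top$ are closed under the rules of the calculus.*

Let $\phi_1,\dots,\phi_n/\psi$ be a rule. Let $g$ be a substitution such that every $g(\phi_i)$ is valid and has value $\top$. The valid formulas are exactly the derivable ones, so they are closed under the rule. In particular, $g(\psi)$ is valid. Put
$$\theta=\varrho\wedge\bigwedge_{\bigcirc\chi}\big(\bigcirc g(\chi)\leftrightarrow\mathrm{val}(\bigcirc g(\chi))\big),$$
where $\bigcirc\chi$ ranges over the subformulas of the rule. By Step 1, $\theta$ is satisfiable.

Define a substitution in the style of Löwenheim by
$$g'(p)=(\theta\wedge\mathrm{val}(g(p)))\vee(\neg\theta\wedge g(p)).$$
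We claim that for every subformula $\chi$ of the rule, the following is valid:
$$g'(\chi)\leftrightarrow(\theta\wedge\mathrm{val}(g(\chi)))\vee(\neg\theta\wedge g(\chi)).\tag{3}$$

The atomic and Boolean cases are immediate. For $\bigcirc\chi$, note that $\theta$ is false at ordinary worlds. By the induction hypothesis, $g'(\chi)$ and $g(\chi)$ therefore agree at ordinary worlds. So $\bigcirc g'(\chi)$ and $\bigcirc g(\chi)$ agree everywhere, and (3) follows from the definition of $\theta$.

By (3), every $g'(\phi_i)$ is valid. Hence $g'(\psi)$ is valid. Evaluating (3) for $\psi$ at a world satisfying $\theta$ gives $\mathrm{val}(g(\psi))=\top$.

So every derivable formula has value $\top$. But $H_m$ is valid, hence derivable, and it has value $\bot$. ∎

## 4 Encoding Register Machines

We now choose constraints which turn the sequence $H_1,H_2,\dots$ into a question about halting. A *register machine* has registers $0,\dots,k-1$ and finitely many states, including *start* and *halt*. Each non-halting state $q$ carries one instruction of one of two kinds:

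- Increment register $i$ and go to $q'$.
- If register $i$ is positive, decrement it and go to $q'$; otherwise go to $q''$.

Such machines effectively compute all partial computable functions [15]. So from $e$ we can compute a machine with $k\geq2$ that, started on $(n,0,\dots,0)$, halts iff $n\in\Omega_e$, and then has $n+1$ in register $0$.

Put $\ell=k-1$. With indices taken modulo $k$, define
$$
\begin{gathered}
Sp=\bigvee_{i<k}\big(\nu_{i+1}\wedge\Diamond(\nu_i\wedge p)\big),\qquad T=S^k,\qquad z=\nu\wedge\neg T\top,\qquad Up=\Diamond(\nu_0\wedge p),\\
\phi[i:=\psi]=(\nu_i\wedge\psi)\vee\bigvee_{j\ne i}(\nu_j\wedge\phi).
\end{gathered}
$$
The operators $S,T,U$ are normal diamonds, and $T(\nu_i\wedge p)$ is equivalent to $\nu_i\wedge Tp$. Intuitively, the content of register $i$ is a point of sort $\nu_i$. The formula $z$ marks zero, and $T$ adds one.

**Definition 4.1 (The System $\Gamma_e$).** The operator symbols are $P$, $Q$, and $C_q$ for each state $q$. The constraints are as follows, where $p$ stands for $\nu\wedge p$ throughout:
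$$
\begin{array}{llll}
\text{(C1)}&P(Tp)\le Pp&\text{(C2)}&Pz\le\bot\\
\text{(C3)}&Pp\le Up&\text{(C4)}&U(Tp)\le Up\\
\text{(C5)}&U(p\wedge Sp)\le Qp&\text{(C6)}&Q(p[\ell:=Tp])\le Qp\\
\text{(C7)}&Q(p[\ell:=S^\ell p])\le Pp&&\\
\text{(C8)}&Up\le C_{\rm start}(z[0:=p])\quad&\text{(C9)}&C_{\rm halt}\,p\le Up .
\end{array}
$$
Each instruction of the first kind adds
$$C_qp\le C_{q'}(p[i:=Tp]).$$
Each instruction of the second kind adds
$$C_q(p[i:=Tp])\le C_{q'}p\qquad\text{and}\qquad C_q(p[i:=z])\le C_{q''}(p[i:=z]).$$

All these operators consult their arguments only in $\nu$, provably so by (A1) and (A3). We may therefore ignore the difference between $p$ and $\nu\wedge p$.

**Lemma 4.2.** *If $\Omega_e$ contains every number $\ge n$, then $\mathrm{Log}(\tau_{\Gamma_e})=\mathbf{CONV}\oplus(\mathrm{Ax}\cup\{H_{n+1}\})$.*

*Proof.* Let $\Delta$ be a tight MCS of the right-hand logic. By Proposition 3.6, it suffices to show that $\Delta$ contains all instances of every $H_m$.

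*Step 1: $UT^n\top\in\Delta$.* By the definition of $z$ and normality,
$$\vdash\nu\wedge T^j\top\to T^jz\vee T^{j+1}\top .\tag{4}$$
So $\nu_0$ provably implies $z\vee Tz\vee\dots\vee T^{n-1}z\vee T^n\top$. By (2), $P\psi\in\Delta$ for one of these $n+1$ disjuncts $\psi$. Constraints (C1) and (C2) exclude each $T^jz$. Hence $PT^n\top\in\Delta$, and (C3) applies.

*Step 2: $UT^j\top\in\Delta$ for all $j\ge n$.* Suppose $UT^j\top\in\Delta$ with $j\geq n$. By (4), either $UT^{j+1}\top\in\Delta$ or $UT^jz\in\Delta$. Assume the latter.

For register contents $\bar n=(n_0,\dots,n_{k-1})$, put
$$\langle\bar n\rangle=\bigvee_{i<k}(\nu_i\wedge T^{n_i}z).$$
Then $\langle\bar n\rangle[i:=T\langle\bar n\rangle]$ is provably equivalent to the code obtained by increasing $n_i$ by one. If $n_i=0$, then $\langle\bar n\rangle[i:=z]$ is provably equivalent to $\langle\bar n\rangle$.

By (C8), $C_{\rm start}\langle j,0,\dots,0\rangle\in\Delta$. The instruction constraints now give $C_q\langle\bar n\rangle\in\Delta$ for every configuration $(q,\bar n)$ of the run on input $j$. Since $j\in\Omega_e$, this run halts with $n_0=j+1$. By (C9), $UT^{j+1}z\in\Delta$, and so $UT^{j+1}\top\in\Delta$.

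*Step 3: $\Delta$ contains every instance of $H_m$.* Let the $\chi_I$ be the $2^m$ cells of such an instance. By Step 2 and (C4), $UT^{2^m}\top\in\Delta$.

A $T$-path of length $2^m$ through worlds satisfying $\neg\varrho\wedge\nu_0$ visits some cell twice. This is a principle of $\mathbf K$, and by (A1) we may assume that all successors satisfy $\neg\varrho$. Hence $UT^j(\chi\wedge T^d\chi)\in\Delta$ for some cell $\chi$, some $j\geq0$ and some $d\ge1$. By (C4),
$$U(\chi\wedge T^d\chi)\in\Delta .$$

Put $\psi_t=\chi\vee T^tS^\ell\chi$. Its first disjunct implies $\nu_0$ and its second implies $\nu_\ell$. Therefore
$$\vdash\psi_{t+1}\leftrightarrow\psi_t[\ell:=T\psi_t],\qquad\vdash\psi_0\leftrightarrow\chi[\ell:=S^\ell\chi].$$
Since $T^d=ST^{d-1}S^\ell$, we have $U(\psi_{d-1}\wedge S\psi_{d-1})\in\Delta$. Now (C5) gives $Q\psi_{d-1}\in\Delta$. Repeated use of (C6) gives $Q\psi_0\in\Delta$, and (C7) gives $P\chi\in\Delta$. ∎

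**Lemma 4.3.** *If $n\notin\Omega_e$, then $\Gamma_e$ has a solution in which $B$ has $n+1$ points.*

*Proof.* Take the graph on $\mathbb N$ with edges $j+1\to j$, and label $j$ by $\nu_{j\bmod k}$. Add one isolated vertex labelled by each selector, and apply Lemma 3.1. In the resulting frame,
$$SX=\{j+1\mid j\in X\cap\mathbb N\},\qquad TX=\{j+k\mid j\in X\cap\mathbb N\},\qquad|z|=\{0,\dots,k-1\}.$$

Let $B=\{0,k,\dots,nk\}$, and let $E$ consist of $B$ and the selector vertices. Thus an outermost $UX$ says that $X$ meets $B$. The predicate $\mathsf P$ is determined by $B$. Define the others as follows:

- $\mathsf Q(X)$ holds iff $ik\in X$ and $jk+\ell\in X$ for some $0\le j<i\le n$.
- $\mathsf C_q(X)$ holds iff $\{n_ik+i\mid i<k\}\subseteq X$ for some configuration $(q,\bar n)$ reached from an input $\le n$.

We check the constraints.

(C1) and (C4) hold because subtracting $k$ from a positive member of $B$ gives a member of $B$. (C2) holds because $|z|\cap B=\{0\}$. (C3) is clear.

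For (C5), if $ik\in B\cap X\cap SX$, then $i\geq1$ and $(i-1)k+\ell\in X$. For (C6), $jk+\ell\in TX$ gives $j\geq1$ and $(j-1)k+\ell\in X$. For (C7), $jk+\ell\in S^\ell X$ gives $jk\in X$, so $X$ contains the distinct points $ik,jk$ of $B$.

(C8) holds because the initial configurations on inputs $\le n$ are reached. The instruction constraints hold because the reached configurations are closed under machine steps. For the two constraints of a test, note that $n_ik+i\in TX$ forces $n_i>0$, while $n_ik+i\in|z|$ forces $n_i=0$.

Finally, a halting configuration comes from an input $j\le n$ in $\Omega_e$. Since $n\notin\Omega_e$, we have $j+1\le n$. So the point $(j+1)k$ representing register $0$ lies in $B$. This gives (C9). ∎

It remains to reduce the number of relations. The following routine simulation is proved in Appendix A.

**Lemma 4.4 (Transfer).** *From a positive bundle $\tau$ with unary indices and the constant $r$, one can compute:*

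*(i) a positive bundle $\tau'$, whose only modalities are one box and its diamond, with $\mathrm{Log}(\tau')=\mathrm{Log}(\tau)$;*

*(ii) a positive bundle $\tau''$, with two unary indices and finitely many constants, such that $\mathrm{Log}_{\mathcal C}(\tau'')=\mathrm{Log}(\tau)$ for every class $\mathcal C$ containing all frames in which both relations are equivalence relations.*

*Proof of Theorem 2.3.* Let $\tau_e=(\tau_{\Gamma_e})'$. Let $c=2u+1$, where $u$ is the number of constraints of $\Gamma_e$. Part (a) follows from Lemma 3.5 and Proposition 3.6. Part (b) is Lemma 4.2. For (c), if $n\notin\Omega_e$, then Lemma 4.3 and Proposition 3.8 give $n+1\le2^{cd}$. ∎

We now draw the consequences for uniform axiomatization. Recall that $\{e\mid\Omega_e\text{ is cofinite}\}$ is $\Sigma^0_3$-complete and that $\{e\mid\Omega_e=\mathbb N\}$ is $\Pi^0_2$-complete [16, Ch. IV].

**Theorem 4.5.** *The following hold for bundles over all frames, and already for positive bundles over one relation.*

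*(i) Deciding whether $\mathrm{Log}(\tau)$ is finitely axiomatizable is $\Sigma^0_3$-complete. So is deciding whether it has a finite calculus.*

*(ii) No algorithm returns a finite calculus for $\mathrm{Log}(\tau)$ whenever $\mathrm{Log}(\tau)$ is finitely axiomatizable. This holds even if it may behave arbitrarily on other inputs.*

*(iii) Deciding whether a given finite set of axioms axiomatizes $\mathrm{Log}(\tau)$ is $\Pi^0_2$-complete.*

*If constants are allowed, the lower bounds and (ii) also hold over two-agent $S5$-frames and over every larger class, including the $KD45$- and $S4$-frames.*

*Proof.* Membership in $\mathrm{Log}(\tau)$ is decidable uniformly in $\tau$, by translation into basic polyadic modal logic [2]. So the statement that a given finite system derives exactly $\mathrm{Log}(\tau)$ is $\Pi^0_2$. This gives the upper bounds in (i) and (iii). Theorem 2.3 reduces cofiniteness to both problems in (i).

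For (ii), given a Turing machine, compute $e$ such that $n\notin\Omega_e$ iff the machine halts after exactly $n$ steps. Then $\Omega_e$ is cofinite, so $\mathrm{Log}(\tau_e)$ is finitely axiomatizable. By Theorem 2.3(c), a finite calculus for it yields a bound on the halting time of the machine. An algorithm as in (ii) would therefore decide the halting problem.

For (iii), given $e$, compute $e'$ with $\Omega_{e'}=\{n\mid 0,\dots,n\in\Omega_e\}$. This set is $\mathbb N$ if $\Omega_e=\mathbb N$, and it is finite otherwise. By Theorem 2.3(b) and (c), $\mathrm{Ax}\cup\{H_1\}$ axiomatizes $\mathrm{Log}(\tau_{e'})$ iff $\Omega_e=\mathbb N$.

The last assertion follows from Lemma 4.4(ii). ∎

In particular, any computably enumerable sufficient condition for finite axiomatizability, such as a syntactic criterion in the style of Sahlqvist, misses infinitely many finitely axiomatizable positive bundles.

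## 5 Case Study: Everybody Knows

The bundles above were designed for the reduction. We now show that a colouring obstruction also affects one of the most familiar bundles. Fix a set $A$ of $n$ agents. Ding and Yang [6] finitely axiomatize $\bigvee_{a\in A}\Box_ap$ over $S5$-models. We consider instead
$$\tau_{\mathtt{EK}}=\bigwedge_{a\in A}\Box_ap .$$

**Theorem 5.1.** *Let $n\ge3$. Let $\mathcal C$ contain all $S5$-frames and consist of frames in which every $R_a$ is Euclidean. Then $\mathrm{Log}_{\mathcal C}(\tau_{\mathtt{EK}})$ is not finitely axiomatizable. In particular, this holds for $S5$, $KD45$ and $K45$.*

*Proof.* For odd $M\geq5$, define a reflexive symmetric frame $F_M$ on $\mathbb Z_M\cup\{x,y_1,\dots,y_{n-2}\}$ as follows:

- The world $x$ is adjacent to every world.
- Each $y_t$ is adjacent only to $x$ and itself.
- Worlds $i,j\in\mathbb Z_M$ are adjacent unless $j=i\pm1$.

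On $F_M$ we interpret $\bigcirc$ as the usual box. The formulas valid on $F_M$ include $\mathbf{CONV}$ and are closed under its rules. So it suffices to show that each $F_M$ refutes some member of $\mathrm{Log}_{\mathcal C}(\tau_{\mathtt{EK}})$, while each member is valid on $F_M$ for all large odd $M$.

*Step 1: $F_M$ refutes a member of the logic.* Write $v\not\sim v'$ for non-adjacency, and put
$$\zeta_M=\bigwedge_{v\ne x}\neg\bigcirc\neg\Big(p_v\wedge\bigwedge_{v'\not\sim v}\bigcirc\neg p_{v'}\Big).$$
This formula is true at $x$ when each $p_v$ holds exactly at $v$.

Suppose it is true at a world $w$ of a model with Euclidean relations. For each $v\neq x$, choose an agent $a(v)$ and a witness $w_v\in R_{a(v)}(w)$ for the corresponding conjunct. If $a(v)=a(v')$, then $w_v$ sees $w_{v'}$, so $v$ and $v'$ must be adjacent.

Thus $F_M\setminus\{x\}$ is a union of $n$ cliques. But each $y_t$ needs a clique of its own. The set $\mathbb Z_M$ needs three more, since its non-adjacency graph is an odd cycle. This makes $n+1$ cliques, a contradiction. Hence $\neg\zeta_M\in\mathrm{Log}_{\mathcal C}(\tau_{\mathtt{EK}})$.

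*Step 2: adding an edge.* Let $\phi\in\mathrm{Log}_{\mathcal C}(\tau_{\mathtt{EK}})$ have $d$ subformulas, and let $M>4\cdot2^d$ be odd. Fix a valuation on $F_M$. The *type* of a world is the set of subformulas of $\phi$ true there.

Call $i\in\mathbb Z_M$ *rare* if at most two worlds of $\mathbb Z_M$ have its type. There are at most $2\cdot2^d$ rare worlds, so there are consecutive worlds $i,i+1$ neither of which is rare. Each of them misses only two worlds of $\mathbb Z_M$, so it already sees a world with the type of the other. Making them adjacent therefore changes no types.

Call the resulting frame $F'$. Its non-adjacency graph on $\mathbb Z_M$ is a path, so $\mathbb Z_M$ splits into two cliques $Z_0,Z_1$ of $F'$.

*Step 3: unravelling.* Let $\mathcal K$ consist of all cliques of $F'$ inside $\mathbb Z_M$, together with the $n$ cliques
$$Z_0\cup\{x\},\quad Z_1\cup\{x\},\quad\{x,y_1\},\ \dots,\ \{x,y_{n-2}\}.$$
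Write $F'(v)$ for the set of worlds adjacent to $v$. Whenever $v\in K\in\mathcal K$, there are $n-1$ members of $\mathcal K$, possibly with repetitions, that contain $v$ and together with $K$ cover $F'(v)$:

- For $v=x$, take the other $n-1$ displayed cliques.
- For $v=y_t$, repeat $K$.
- For $v\in Z_j$, take $Z_j\cup\{x\}$ and $\{v\}\cup(F'(v)\cap Z_{1-j})$, repeating as needed. This uses $n-1\ge2$.

Now build an $S5$-model in stages. Start with a copy of any world $v$. Assign to the agents $n$ members of $\mathcal K$ that contain $v$ and cover $F'(v)$.

When a clique $K$ is assigned to agent $a$ at a copy of $v$, create fresh copies of the worlds in $K\setminus\{v\}$. These copies, together with the current one, form an $a$-class. At each fresh copy, use the property above to assign cliques to the other $n-1$ agents, and continue.

Send each copy to its original and pull back the valuation. This map is a bounded morphism from the relation $\bigcup_aR_a$ to $F'$. Since $\phi$ is true throughout the $S5$-model, it is true at $v$ in $F'$, and hence at $v$ in $F_M$. The world and the valuation were arbitrary, so $\phi$ is valid on $F_M$. ∎

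## 6 Conclusion

We have determined the complexity of the axiomatization problem for bundled modalities. Whether a finite axiomatization exists is $\Sigma^0_3$-complete, whether a given one is complete is $\Pi^0_2$-complete, and one cannot in general be computed when it exists. All of this holds within the positive bundles. So neither PN-independence nor additional schematic rules can make the method of [6] fully general. Uniform results for restricted classes remain possible.

Three questions are left open. First, our transfer to $S5$ uses constants, and it would be interesting to know whether Theorem 4.5 holds over multi-agent $S5$ without them. Second, Proposition 3.8 does not cover rules with side conditions, such as freshness conditions on variables, and we do not know whether these give finite calculi for all bundles. Third, our proof of Theorem 5.1 needs three agents, and it leaves the two-agent case of "everybody knows" unsettled.

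## Appendix A. Proof of Lemma 4.4

We use a simulation in the style of Thomason [17]; see also [11]. In both parts, each $\Diamond_a$ is replaced by a diamond along a definable relation, each $\Box_a$ by its dual, and $r$ by a closed formula. This preserves positivity.

Every model for the new bundle thus determines a model for $\tau$ on the same worlds, with the same truth values for $\mathcal L_\bigcirc$. It remains to show that every model $\mathcal M$ for $\tau$ is a generated submodel of a model obtained in this way.

(i) Let $\Diamond$ now be the diamond of a single relation. Choose distinct formulas $\mathsf w$, $\mathsf r$ and $\mathsf e_a$ among the corresponding $\kappa_i$, with one $\mathsf e_a$ for each unary index $a$ of $\tau$. Replace $\Diamond_a\phi$ by $\Diamond(\mathsf e_a\wedge\Diamond(\mathsf w\wedge\phi))$, and $r$ by $\Diamond\mathsf r$.

Given $\mathcal M$, label its worlds by $\mathsf w$. For each world $v$ and index $a$, add a vertex $(v,a)$ labelled $\mathsf e_a$. Draw an edge from $v$ to $(v,a)$, and edges from $(v,a)$ to the members of $R_a(v)$. Add a vertex labelled $\mathsf r$, seen exactly by the worlds satisfying $r$. Now apply Lemma 3.1. At the old worlds, the defined relations and the defined constant are those of $\mathcal M$.

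(ii) Keep $r$, and take new constants $\mathsf w$, $\mathsf f$ and $\mathsf e_a$. Replace $\Diamond_a\phi$ by
$$\Diamond_1\big(\mathsf e_a\wedge\Diamond_2(\mathsf f\wedge\Diamond_1(\mathsf w\wedge\phi))\big).$$

Given $\mathcal M$, let $\mathsf w$ mark its worlds. For each $a$-edge $\varepsilon$, add a world $\varepsilon^-$ marked $\mathsf e_a$ and a world $\varepsilon^+$ marked $\mathsf f$. The $1$-class of an old world $v$ consists of $v$, the worlds $\varepsilon^-$ for edges leaving $v$, and the worlds $\varepsilon^+$ for edges entering $v$. The $2$-classes are the pairs $\{\varepsilon^-,\varepsilon^+\}$ and the singletons of old worlds.

This is an $S5$-frame, so it belongs to $\mathcal C$. At the old worlds, the defined relations are again those of $\mathcal M$. ∎
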